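\documentclass[british,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amssymb,mathtools}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\newcommand{\Jb}{\mathbb{J}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Ub}{\mathbb{U}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Of}{\mathfrak{O}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\No}{\mathbf{No}}
\newcommand{\OM}{\Rb\langle\!\langle T\rangle\!\rangle}
\newcommand{\hahn}[1]{\Rb(\!(#1)\!)}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
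\newtheorem{fact}[thm]{Fact}

\title{A short proof of monotonicity for transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Mantova's theorem that omega-series define monotonic functions on the positive infinite surreal numbers, and on the positive infinite elements of any confluent field of transseries. It rests on the fact that bounded omega-series are contractions, which follows from one elementary inequality by an induction that involves no derivatives. We also shorten the proof of the accompanying Taylor approximation theorem.
\end{abstract}

\maketitle

\section{Introduction}

Transseries are formal series built from a variable by means of exponentials, logarithms and infinite sums. They model the growth of non-oscillating real functions, and they can themselves be evaluated at infinite arguments. This note is about the functions obtained in this way. We work with the omega-series of~\cite{BM2019}, which include the grid-based transseries~\cite{Hoe2006} and the LE-series~\cite{DMM2001}, and we keep the setting of~\cite{Man2026}.

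Write $\hahn{\Mf}$ for the ordered field of Hahn series $\sum_i r_i\mf_i$ with real coefficients, whose supports are reverse well-ordered \emph{sets} in an ordered group $\Mf$ of \textbf{monomials}, possibly a proper class. It is a \textbf{field of transseries} when it comes with an isomorphism of ordered groups $\log$ from $\Mf$ onto the additive group $\hahn{\Mf^{>1}}$, such that $\log(\mf)^n<\mf$ for all $\mf>1$ and $n\in\Nb$. The real logarithm and the Taylor series of $\log(1+\varepsilon)$ extend $\log$ to an isomorphism from the positive elements onto the whole field, with inverse $\exp$. Let $T>1$ be \textbf{log-atomic}, meaning that all the iterated logarithms $\ell_k=\log^{\circ k}(T)$, $k\in\Nb$, are monomials. Closing $\Rb\cup\{T\}$ under $\exp$, $\log$ and Hahn sums gives the field $\OM$ of \textbf{omega-series}.

A linear map is \textbf{strongly linear} if it preserves infinite sums. The field $\OM$ carries a strongly linear derivation with $T'=1$ and $(e^f)'=e^ff'$~\cite{Sch2001,BM2018}. Throughout, $\Ub$ is a field of transseries with a \textbf{composition}: for each $x\in\Ub^{>\Rb}$, a strongly linear map $f\mapsto f\circ x$ from $\OM$ to $\Ub$ that sends $T$ to $x$ and commutes with $\exp$ and $\log$. Such maps exist whenever $\Ub$ is confluent, in particular for $\OM$ itself and for the surreal numbers $\No$ (see~\cite{Sch2001,BM2019} and \cite[\S1]{Man2026}). No further assumption on $\Ub$ will be made.

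One expects the sign of $f'$ to govern the function $x\mapsto f\circ x$. Edgar proved this for LE-series and asked for a simpler proof~\cite[Prop.\ 4.9]{Edg2009}. Mantova~\cite{Man2026} gave one, the simplest we are aware of, and obtained the following general statement.

\begin{mainthm}[Monotonicity]\label{monotonicity}
  Let $f\in\OM$ and let $x>y$ be in $\Ub^{>\Rb}$. Then $f\circ x-f\circ y$ is positive, negative or zero according as $f'$ is positive, negative or zero.
\end{mainthm}

The proof in~\cite{Man2026} uses a first transfinite induction to establish monotonicity for purely infinite series and to compare the increments of infinite monomials. A second one establishes a weak mean value property in two parts, from which the increments of infinitesimal monomials are estimated in terms of their derivatives.

We replace all of these steps by one short induction, which shows that \emph{bounded omega-series are contractions} (Proposition~\ref{contraction}). The idea is that, for positive infinite $a$ and $b$,
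\[ |e^{-a}-e^{-b}|\le\left|\frac1a-\frac1b\right|. \]
Thus an infinitesimal monomial $e^{-\gamma}$ varies no more than $1/\gamma$ does. Now $1/\gamma$ is again bounded, and it lies in every Hahn field containing $\gamma$, so it appears before $e^{-\gamma}$ in the construction of $\OM$. This closes the induction, and we never need to know the sign or the size of $\gamma\circ x-\gamma\circ y$ in the inductive step. Theorem~\ref{monotonicity} then follows by taking logarithms and changing variable. That last reduction is taken from~\cite[\S4]{Man2026}, where the contraction property also occurs, as a consequence of the steps listed above. What is new here is its direct proof.

As in~\cite{Man2026}, combining monotonicity with Bagayoko's compositional inverses~\cite{Bag2025} gives the intermediate value property.

\begin{maincor}\label{ivp}
  Let $f\in\OM$ and $x,y\in\Ub^{>\Rb}$. Every $w\in\Ub$ with $f\circ x\le w\le f\circ y$ is of the form $f\circ z$ for some $z$ between $x$ and $y$.
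\end{maincor}

The other result of~\cite{Man2026} is a Taylor formula with remainder. Here $f^\dagger=f'/f$, and the asymptotic notation is recalled in Section~\ref{preliminaries}.

\begin{mainthm}[Taylor approximation]\label{taylor}
  Suppose that $0\ne f\in\OM$ and that $f\not\asymp T^k$ for every $k\in\Nb$. If $x$ and $x+\delta$ lie in $\Ub^{>\Rb}$, with $x+\delta\asymp x$ and $(f^\dagger\circ x)\delta\preceq1$, then for every $n\in\Nb$
  \[ f\circ(x+\delta)-\sum_{i<n}\frac{f^{(i)}\circ x}{i!}\delta^i\preceq(f^{(n)}\circ x)\delta^n. \]
\end{mainthm}

For this theorem we keep the outline of~\cite[\S5]{Man2026}, which separates the monomials of $f$ by the size of their logarithmic derivatives. The saving comes from an inductive bound on single monomials that handles all orders at once and does not depend on Theorem~\ref{monotonicity}. We do not use the convergence results for full Taylor series in~\cite{DMM2001,BM2019,BM2025}, nor do we address the questions on convexity and hyperseries raised in~\cite{Man2026}.

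\section{Preliminaries}\label{preliminaries}

We write $a\preceq b$ or $a=O(b)$ if $|a|\le n|b|$ for some $n\in\Nb$, and $a\prec b$ or $a=o(b)$ if $n|a|<|b|$ for all $n\in\Nb$. Further, $a\asymp b$ means $a\preceq b\preceq a$, and $a\sim b$ means $a-b\prec a$. An element $a\preceq1$ is \textbf{bounded}. We let $\Jb$ be the class of \textbf{purely infinite} omega-series, those whose monomials are all $>1$. The monomials of $\OM$ are the $e^\gamma$ with $\gamma\in\Jb$.

\begin{rem}\label{sums}
  Each monomial of an infinite sum occurs in one of the summands. Hence, if all the summands are $\prec b$, or all are $\preceq b$, then so is the sum.
\end{rem}

We use the following standard facts (see~\cite{BM2018,BM2019} and~\cite[\S\S1--2]{Man2026}).

\begin{fact}\label{composition}
  The map $f\mapsto f\circ x$ is an embedding of ordered fields over $\Rb$, so it preserves the relations above. It is determined by $x$, whence $(f\circ g)\circ x=f\circ(g\circ x)$ for $g\in\OM^{>\Rb}$.
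\end{fact}

\begin{fact}\label{H-field}
  The derivation has kernel $\Rb$, and $g>\Rb$ implies $g'>0$. If $0\ne f\not\asymp1$, then $g\prec f$ implies $g'\prec f'$, and $g\preceq f$ implies $g'\preceq f'$. (This last rule is needed only in Section~\ref{taylor-section}.)
\end{fact}

\begin{fact}\label{exp}
  We have $e^t\ge1+t$ for all $t\in\Ub$. Indeed, this follows from the Taylor series if $t\prec1$, from the strict real inequality if $t\asymp1$, and from the growth condition on $\log$ if $t>\Rb$. It is trivial if $t<\Rb$.
\end{fact}

Our inductions run along the usual tower of exponential extensions (compare \cite{DMM2001,Kuh2000,Sch2001}). Unlike the exponential rank used in~\cite{Man2026}, it has a \emph{field} at every stage.

\begin{defn}
  Let $\Of_0$ be the multiplicative group generated by $\ell_0,\ell_1,\dotsc$. Define recursively, for ordinals $\alpha$,
  \[ \Kb_\alpha=\hahn{\Of_\alpha},\qquad \Of_\alpha=\bigcup_{\beta<\alpha}\exp(\Jb\cap\Kb_\beta)\quad(\alpha>0). \]
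\end{defn}

The logarithm of a monomial in $\Of_0$ is an integer combination of the $\ell_k$. Hence $\Of_0\subseteq\Of_1$, the $\Of_\alpha$ form an increasing chain of groups, and the $\Kb_\alpha$ form an increasing chain of fields. We have $\log(\Kb_\alpha^{>0})\subseteq\Kb_\alpha$ and $\exp(\Kb_\alpha)\subseteq\Kb_{\alpha+1}$. As supports are sets, the union of the chain is also closed under Hahn sums, so it is $\OM$.

The next lemma is the well-known confluence of $\OM$.

\begin{lem}\label{confluence}
  For each $g\in\OM^{>\Rb}$ there are $n,k\in\Nb$ with $\log^{\circ n}(g)=\ell_k+O(1)$.
\end{lem}
\begin{proof}
  Let $\mf\in\Of_\alpha$ be the leading monomial of $g$, so that $\log(g)\sim\log(\mf)$. If $\alpha>0$, the leading monomial of $\log(g)$ lies in some $\Of_\beta$ with $\beta<\alpha$, and we conclude by induction. If $\alpha=0$, then $\log(g)\asymp\ell_k$ for some $k$, so $\log^{\circ2}(g)=\ell_{k+1}+O(1)$.
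\end{proof}

\section{Contraction for bounded series}

We start with two inequalities of elementary calculus, checked so that they apply in $\Ub$.

\begin{lem}\label{inequalities}
  For all $a,b\in\Ub^{>\Rb}$,
  \[ |\log(a)-\log(b)|\le|a-b|\qquad\text{and}\qquad|e^{-a}-e^{-b}|\le\left|\frac1a-\frac1b\right|. \]
\end{lem}
\begin{proof}
  Say $a=b+h$ with $h\ge0$. Fact~\ref{exp} gives $\log(a/b)\le h/b\le h$, which is the first inequality. It also gives $e^b\ge(1+b/3)^3>b(b+1)$ and $0\le1-e^{-h}\le\min\{1,h\}$. The latter yields $(b+h)(1-e^{-h})\le bh+h$, so
  \[ 0\le e^{-b}(1-e^{-h})\le\frac{1}{b(b+1)}\cdot\frac{(b+1)h}{a}=\frac1b-\frac1a.\qedhere \]
\end{proof}

\begin{prop}\label{contraction}
  If $f\in\OM$ is bounded, then $f\circ x-f\circ y\prec x-y$ for all distinct $x,y\in\Ub^{>\Rb}$.
\end{prop}
\begin{proof}
  Fix $x,y$ and put $\Delta f=f\circ x-f\circ y$. We treat the bounded $f\in\Kb_\alpha$ by induction on $\alpha$. Since $\Delta$ is strongly linear and $\Delta1=0$, Remark~\ref{sums} allows us to assume that $f$ is an infinitesimal monomial $e^{-\gamma}\in\Of_\alpha$. Then $\gamma>\Rb$, and Lemma~\ref{inequalities} gives
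  \[ |\Delta e^{-\gamma}|\le|\Delta(1/\gamma)|. \]
  If $\alpha>0$, then $\gamma\in\Kb_\beta$ for some $\beta<\alpha$. So $1/\gamma$ is a bounded element of the field $\Kb_\beta$, and $\Delta(1/\gamma)\prec x-y$ by the inductive hypothesis.

  If $\alpha=0$, then $\gamma$ is an integer combination of the $\ell_k$. As $|\Delta\ell_k|\le|x-y|$ by Lemma~\ref{inequalities}, we have $\Delta\gamma\preceq x-y$, and again
  \[ \Delta(1/\gamma)=-\frac{\Delta\gamma}{(\gamma\circ x)(\gamma\circ y)}\prec x-y.\qedhere \]
\end{proof}

\section{Proof of monotonicity}

\begin{proof}[Proof of Theorem~\ref{monotonicity}]
  If $f'=0$, then $f\in\Rb$ and there is nothing to prove. Otherwise $f$ is of the form $\pm g$ or $r\mp1/g$, with $g>\Rb$ and $r\in\Rb$. In both cases $f'$ has sign $\pm$, because $g'>0$. So it suffices to show that $g\circ x>g\circ y$.

  By Lemma~\ref{confluence}, we can write $\log^{\circ n}(g)=\ell_k+\varepsilon$ with $\varepsilon$ bounded. Put
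  \[ u=\log^{\circ k}(x),\qquad v=\log^{\circ k}(y),\qquad\eta=\varepsilon\circ\exp^{\circ k}(T). \]
  Then $u>v>\Rb$. By Fact~\ref{composition}, $\eta$ is bounded, $\varepsilon\circ x=\eta\circ u$ and $\varepsilon\circ y=\eta\circ v$. Proposition~\ref{contraction} now gives
  \[ \log^{\circ n}(g\circ x)-\log^{\circ n}(g\circ y)=(u-v)+(\eta\circ u-\eta\circ v)\sim u-v>0. \]
  Since $\log$ is strictly increasing, $g\circ x>g\circ y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ivp}]
  The case $f\in\Rb$ is clear. Otherwise, writing $f$ as $\pm g$ or $r\mp1/g$ reduces us to $f>\Rb$, and then $w>\Rb$. By~\cite[Cor.\ 3.20]{Bag2025}, $\OM^{>\Rb}$ is a group under composition, so $f\circ h=T$ for some $h\in\OM^{>\Rb}$. Then $z=h\circ w$ satisfies $f\circ z=w$, and $x\le z\le y$ by Theorem~\ref{monotonicity}.
\end{proof}

\section{Taylor approximation}\label{taylor-section}

This section is independent of the previous two. Fix $x$ and $y=x+\delta$ in $\Ub^{>\Rb}$ with $y\asymp x$, so that $\delta\preceq x$. We consider the strongly linear maps
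\[ t_n(f)=\frac{f^{(n)}\circ x}{n!}\delta^n,\qquad R_n(f)=f\circ y-\sum_{i<n}t_i(f). \]
For $f\ne0$, let $\sigma_f=\max\{|f^\dagger|,1/T\}$. Call $f$ \textbf{slow} if $(f^\dagger\circ x)\delta\preceq1$, or equivalently $(\sigma_f\circ x)\delta\preceq1$. Call $f$ \textbf{admissible} if $f\ne0$ and $f\not\asymp T^k$ for all $k\in\Nb$. Theorem~\ref{taylor} says that $R_n(f)\preceq t_n(f)$ when $f$ is slow and admissible.

We first check that geometric bounds on the remainders pass through $\exp$ and $\log$.

\begin{lem}\label{chain}
  Let $a,\theta\in\Ub$ satisfy $a\preceq\theta\preceq1$, and let $f=e^g\in\OM$ satisfy $f\circ y\asymp f\circ x$. The following are equivalent:
  \begin{enumerate}
    \item\label{chain-log} $R_n(g)\preceq a\theta^{n-1}$ for all $n\ge1$;
    \item\label{chain-exp} $R_n(f)\preceq(f\circ x)a\theta^{n-1}$ for all $n\ge1$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Put $u=R_1(g)$, $u_i=t_i(g)$, $v=R_1(f)/(f\circ x)$ and $v_i=t_i(f)/(f\circ x)$. Then $1+v=e^u$, and both $u$ and $v$ are bounded. Applying the Leibniz rule to $f'=g'f$ gives the formal identity
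  \[ 1+\sum_{i\ge1}v_iX^i=\exp\Bigl(\sum_{i\ge1}u_iX^i\Bigr)\quad\text{in }\Ub[[X]]. \]

  Assume~\eqref{chain-log} and fix $n\ge1$. Write $u=u_1+\dots+u_{n-1}+R_n(g)$, and give these summands the weights $1,\dots,n$. We have $u_i=R_i(g)-R_{i+1}(g)\preceq a\theta^{i-1}$. As $a\preceq\theta$, any non-empty product of summands with total weight $w$ is $O(a\theta^{w-1})$. Now
  \[ v=\sum_{0<j<n}\frac{u^j}{j!}+O(u^n), \]
  by the Taylor series if $u\prec1$, and trivially if $u\asymp1$. Expand the powers of $u$. By the formal identity, the terms of a given weight $w<n$ add up to $v_w$. The finitely many other terms, and $u^n$, are $O(a\theta^{n-1})$. This proves~\eqref{chain-exp}.

  For the converse, exchange $u,u_i$ with $v,v_i$ and use the series of $u=\log(1+v)$ in the same argument.
\end{proof}

\begin{prop}\label{slow-bound}
  If $\mf$ is a slow monomial, then $\mf\circ y\asymp\mf\circ x$ and
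  \[ R_n(\mf)\preceq\bigl((\mf'\sigma_\mf^{n-1})\circ x\bigr)\delta^n\quad\text{for all }n\ge1. \]
\end{prop}
\begin{proof}
  With $a=(\mf^\dagger\circ x)\delta$ and $\theta=(\sigma_\mf\circ x)\delta$, the required bound is condition~\eqref{chain-exp} of Lemma~\ref{chain} for $f=\mf$.

  Consider first the monomials $\ell_k$. They satisfy $\ell_k\circ y\asymp\ell_k\circ x$, $\sigma_{\ell_k}=1/T$ and $\ell_k^\dagger=\ell_{k+1}'$. The bound is trivial for $\ell_0=T$, and Lemma~\ref{chain} turns the bound for $\ell_k$ into the bound for $\ell_{k+1}$.

  For $\mf=e^\gamma\in\Of_\alpha$ we use induction on $\alpha$. A monomial $\nf$ of $\gamma$ is either some $\ell_k$ or lies in an earlier $\Of_\beta$. From $1\prec\nf\preceq\gamma$ we get $\nf^\dagger\preceq\nf'\preceq\gamma'=\mf^\dagger$. Thus $\nf$ is slow and $\sigma_\nf\preceq\sigma_\mf$, whence $R_n(\nf)\preceq a\theta^{n-1}$. Summing, $R_n(\gamma)\preceq a\theta^{n-1}$ for all $n\ge1$. In particular $R_1(\gamma)\preceq1$, so $\mf\circ y\asymp\mf\circ x$, and Lemma~\ref{chain} gives the bound for $\mf$.
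\end{proof}

To compare this bound with $t_n(\mf)$ we need the sizes of the higher derivatives. The following computation is that of~\cite[Lemma 5.2]{Man2026}; we include its proof.

\begin{lem}\label{derivatives}
  Let $f$ be admissible and $n\in\Nb$. Then $f^{(n)}$ is admissible, and $g\preceq f$ implies $g^{(n)}\preceq f^{(n)}$. Moreover:
  \begin{enumerate}
    \item\label{der-large} if $f^\dagger\succ1/T$, then $(f^{(n)})^\dagger\sim f^\dagger$;
    \item\label{der-small} if $Tf^\dagger=r+o(1)$ with $r\in\Rb$, then $T(f^{(n)})^\dagger=r-n+o(1)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  It is enough to treat $n=1$, where everything follows from Fact~\ref{H-field}. For each $k$, either $f\prec T^{k+1}$ or $f\succ T^{k+1}$, so $f'\not\asymp T^k$; also $f'\ne0$. In case~\eqref{der-large}, differentiating $f/f'\prec T$ gives $1-(f')^\dagger/f^\dagger\prec1$. In case~\eqref{der-small}, differentiating $Tf'-rf\prec f$ gives $Tf''-(r-1)f'\prec f'$.
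\end{proof}

\begin{cor}\label{slow-taylor}
  If $\mf$ is a slow monomial, then $R_n(\mf)\preceq t_n(\mf)$ for all $n\in\Nb$.
\end{cor}
\begin{proof}
  For $n=0$ this is in Proposition~\ref{slow-bound}, and for $\mf=T^k$ with $k\in\Nb$ it follows from the binomial theorem and $\delta\preceq x$. So let $n\ge1$ and let $\mf$ be admissible. Unless $T\mf^\dagger\sim k$ for a positive integer $k$, Lemma~\ref{derivatives} gives $(\mf^{(i)})^\dagger\asymp\sigma_\mf$ for all $i\ge1$. Then $\mf^{(n)}\asymp\mf'\sigma_\mf^{n-1}$, and Proposition~\ref{slow-bound} applies.

  When $T\mf^\dagger\sim k$, we use induction on $k$. The monomial $\nf=\mf/T$ is admissible and satisfies $T\nf^\dagger=k-1+o(1)$. So it is slow, and the conclusion holds for it (by the previous paragraph if $k=1$). Since $\mf'\asymp\nf$, Lemma~\ref{derivatives} gives $T\nf^{(n)}\preceq\nf^{(n-1)}\preceq\mf^{(n)}$. By the Leibniz rule for $\mf=T\nf$,
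  \[ R_n(\mf)=xR_n(\nf)+\delta R_{n-1}(\nf)\preceq(\nf^{(n-1)}\circ x)\delta^n\preceq t_n(\mf).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{taylor}]
  By Remark~\ref{sums}, it suffices to show that $R_n(\mf)\preceq t_n(f)$ for each monomial $\mf$ of $f$. Lemma~\ref{derivatives} gives $\mf^{(n)}\preceq f^{(n)}$, so if $\mf$ is slow we conclude by Corollary~\ref{slow-taylor}.

  Suppose that $(\mf^\dagger\circ x)\delta\succ1$. Then $\mf^\dagger\succ1/T$, so $\mf$ is admissible and $\mf^{(i)}\sim\mf(\mf^\dagger)^i$ for all $i$, by Lemma~\ref{derivatives}. Hence $t_i(\mf)\preceq t_n(\mf)\preceq t_n(f)$ for $i\le n$, and it only remains to bound $\mf\circ y$. If $(\mf^\dagger\circ y)\delta\preceq1$, then Proposition~\ref{slow-bound}, with $x$ and $y$ exchanged, gives $\mf\circ y\asymp t_0(\mf)\preceq t_n(f)$. Otherwise,
  \[ \mf\circ y\preceq(\mf^{(n)}\circ y)\delta^n\preceq(f^{(n)}\circ y)\delta^n. \]
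  By Lemma~\ref{derivatives}, $(f^{(n)})^\dagger\preceq\sigma_f$, so $f^{(n)}$ is slow. As $f^{(n)}\not\asymp1$, its leading monomial is slow too, by Fact~\ref{H-field}. Thus $f^{(n)}\circ y\asymp f^{(n)}\circ x$ by Proposition~\ref{slow-bound}, and again $\mf\circ y\preceq t_n(f)$.
\end{proof}

\end{document}
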